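\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled,noline]{algorithm2e}
\usepackage{hyperref}
\SetAlgorithmName{Mechanism}{mechanism}{List of Mechanisms}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\WTP}{\mathrm{WTP}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\one}{\mathbf{1}}

\title{When More Bids Never Hurt}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction is revenue monotone if the seller never earns less when a bidder joins or raises its bids. The VCG mechanism lacks this property: one extra bidder can take its revenue to zero. We ask how much welfare a truthful combinatorial auction with $m$ items must give up to be revenue monotone. This \emph{price of revenue monotonicity} has been bounded for identical items. For heterogeneous items, we know of no earlier guarantee better than linear in $m$.

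We prove that, for randomized mechanisms, the price is $(\log m)^{1+o(1)}$. Our starting point is the auction of Bahrani, Garimidi, and Roughgarden for bidders that are groups, in which the winning group splits a bill set by its rivals. Applied to two random groups, it gives an $O(\log m)$-approximation for single-minded bidders. We complement this with a lower bound of $\Omega(\log m/(\log\log m)^2)$ for all randomized mechanisms, which holds even if every bidder wants at most two items. Finally, for arbitrary monotone valuations, we give a universally truthful $O(\log m\log\log m)$-approximation with monotone expected revenue. Here a sequence of groups pays the bill in installments, each correcting the error of its predecessors.
\end{abstract}

\section{Introduction}

Suppose a government sells two spectrum licenses with the VCG mechanism. A national carrier bids \$1 billion for the pair, and a regional carrier bids \$2 billion for the first license. The regional carrier wins and pays \$1 billion. Now a second regional carrier arrives and bids \$2 billion for the other license. Either regional bid would defeat the national one on its own, so both licenses are given away for free. Ausubel and Milgrom~\cite{AM} use examples of this kind to explain why the VCG mechanism is rarely used to sell packages.

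The difficulty is not special to spectrum. Goel and Khani~\cite{GK} encounter it in online advertising, where a slot can hold one image ad or several text ads. A seller in this position may profit from disqualifying bidders, and may lose money by attracting new ones. One would like an auction in which more demand never means less revenue.

Selling all $m$ items as one bundle in a second-price auction achieves this, but can lose a factor of $m$ in welfare. Is a polynomial loss necessary when items are heterogeneous and bidders have complementarities? For identical items, randomization brings the loss down to a constant~\cite{GHK}. Does that remain true in general? This paper answers both questions in the negative: the loss is logarithmic, up to $\log\log$ factors.

\subsection{Informal Description of Our Model}

Bidders report monotone valuations over bundles, and a randomized mechanism chooses an allocation and payments. We require that truthful reporting be a dominant strategy, that no bidder pay more than its value, and that the seller never pay a bidder. We also require that expected revenue not fall when a bidder is added, or when a bidder raises its bids on any collection of bundles. Subject to these constraints, we want to approximate the optimal social welfare. Formal definitions appear in Section~\ref{sec:prelim}.

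The main obstacle is that a winner's payment in a truthful auction is set by the other bids. A higher bid can lower the payments of many other winners at once, while the payment of the bidder who made it stays the same.

Bahrani, Garimidi, and Roughgarden~\cite{BGR} study a different problem, a single-item auction among decentralized autonomous organizations (DAOs), but their solution suggests a way around this obstacle. Each group is scored by its \emph{willingness to pay}, the largest sum that some of its members can cover in equal shares. The best group wins and splits a bill equal to the second-best score. Individual payments in this auction can go up or down as bids rise. Their total, however, is exactly the bill, and the bill only goes up. Our bidders do not come in groups, so we create groups at random, define a monotone bill from their scores, and collect that bill exactly.

\subsection{Summary of Results}

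We begin with single-minded bidders. Here willingness to pay extends to groups whose members compete for items, and two random groups suffice. The resulting mechanism is a $5H_m$-approximation, where $H_m=\sum_{j\le m}1/j$. It is truthful and revenue monotone for every outcome of its coin flips (Theorems~\ref{t:sm1} and~\ref{t:sm2}).

We then show that every truthful and revenue-monotone mechanism, randomized or not, loses a factor of $\Omega(\log m/(\log\log m)^2)$ (Theorem~\ref{t:lb}). The proof compares a market without competition, where little revenue can be raised, to a market with lower valuations and intense competition, where good welfare forces high revenue.

Our main positive result concerns arbitrary monotone valuations. Equal shares no longer suffice, because bidders care which bundle they receive and prices must steer their choices. We show that a group can still be made to pay a prescribed amount up to a constant factor. The shortfall is passed to a second group, and so on, until a second-price auction in a final group collects the remainder exactly. This gives an $O(\log m\log\log m)$-approximation (Theorems~\ref{t:gen1} and~\ref{t:gen2}). Up to the same factor, its revenue is at least the optimal welfare of the market without its highest bidder.

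Several questions remain. Our mechanisms, like VCG, solve NP-hard problems, and we have not optimized constants. For general valuations, revenue is monotone only in expectation, and we do not determine the price for deterministic mechanisms. The lower bound uses the fact that a bidder may raise its bid on a smaller bundle. It does not apply to the weaker requirement in which bundles are fixed and only bidders and amounts change; our upper bounds hold for both requirements.

\subsection{Related Work}

Rastegari, Condon, and Leyton-Brown~\cite{RCL11} prove that a deterministic truthful combinatorial auction cannot be revenue monotone while satisfying participation, consumer sovereignty, and a weak maximality condition. They escape this impossibility with randomization for known single-minded bidders~\cite{RCL09}. Their concern is the compatibility of axioms, whereas ours is the approximation of welfare. Dughmi, Roughgarden, and Sundararajan~\cite{DRS} show that, among downward-closed single-parameter markets, VCG is revenue monotone precisely for matroids.

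The closest work is that of Goel and Khani~\cite{GK}, who define the price of revenue monotonicity. For $k$ identical items and bidders who each demand a fixed number of them, they give a deterministic $O(\log^2k)$-approximation, and an $\Omega(\log k)$ lower bound for deterministic mechanisms under additional axioms. Their mechanisms also score sets of bidders by the revenue available at a uniform price. Goel, Hajiaghayi, and Khani~\cite{GHK} obtain a randomized $3$-approximation in that setting, and an $O(\log k)$-approximation when all winners must come from one of several given groups. Both papers treat single-parameter bidders and identical items. A separate literature studies monotonicity in Bayesian revenue maximization, starting from the single-buyer examples of Hart and Reny~\cite{HR}.

Several of our tools have precursors. The score in Section~\ref{sec:sm} and its harmonic guarantee are taken from~\cite{BGR}, and equal splitting is the mechanism of Moulin and Shenker~\cite{MS}. Making two random groups pay each other's scores is the sampling cost-sharing auction of Fiat, Goldberg, Hartline, and Karlin~\cite{FGHK} for digital goods; Section~\ref{sec:sm-mech} is a short extension of it. Micali and Valiant~\cite{MV} add a random fee to VCG payments to obtain logarithmic revenue guarantees, without a monotonicity requirement. Faltings~\cite{Faltings} controls total payments by handing the surplus to an excluded bidder. We cannot pay bidders, so we let other bidders absorb the discrepancy by buying more or less often. Our lower bound uses Myerson's payment inequalities~\cite{Myerson} and the tradeoff between lotteries and prices studied by Hartline and Roughgarden~\cite{HRo}.

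\section{Preliminaries}\label{sec:prelim}

A set $M$ of $m\ge4$ items is sold to a finite set $N$ of named bidders. Bidder $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_+$ with $v_i(\emptyset)=0$, and quasi-linear utility. We consider two classes of valuations.

\subparagraph*{Single-Minded} The bidder has a private nonempty bundle $S_i$ and a private number $b_i$. Its value is $b_i$ for supersets of $S_i$ and $0$ otherwise.

\subparagraph*{General} The valuation is an arbitrary function as above.

\medskip
For a set $X$ of bidders, $W(X)$ is the largest total value obtainable by giving disjoint bundles to members of $X$, and $V(X)=\max_{i\in X}v_i(M)$. Both are $0$ for the empty set, and both are computed from reported valuations. We write $X-i$ for $X\setminus\{i\}$, and $\OPT=W(N)$. Note that $W(X)-v_i(M)\le W(X-i)\le W(X)$. The \emph{highest bidder} of $X$ is the member with the largest $v_i(M)$, with ties broken by name. The \emph{bundle auction} on $X$ sells $M$ to the highest bidder $i$ at price $V(X-i)$. A mechanism is an \emph{$\alpha$-approximation} if its expected welfare is at least $\OPT/\alpha$ on every profile.

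We seek the following properties.

\subparagraph*{Incentive-Compatibility} A mechanism is \emph{truthful in expectation} if reporting truthfully maximizes each bidder's expected utility, whatever the others report. It is \emph{universally truthful} if this holds for every outcome of its coin flips.

\subparagraph*{Individual Rationality} A truthful bidder's payment lies between $0$ and its value for the bundle it receives. We include nonnegativity of payments in this term. Our mechanisms satisfy it for every outcome of their coin flips, while our lower bound needs it only in expectation.

\subparagraph*{Revenue Monotonicity} Expected revenue does not decrease when a bidder is added, or when some $v_i$ is replaced by a valuation $v_i'$ with $v_i'(S)\ge v_i(S)$ for all $S$. We call any function of the bids \emph{monotone} if it has this property.

\medskip
The functions $W$ and $V$ are monotone, and so is the revenue of the bundle auction.

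\section{Single-Minded Bidders}\label{sec:sm}

In this section all bids are single-minded. We show that a logarithmic loss is sufficient and, up to $\log\log$ factors, necessary.

\subsection{Truthful Mechanism}\label{sec:sm-mech}

Call a nonempty set of bidders \emph{compatible} if their bundles are pairwise disjoint. The willingness to pay of a group $X$ is
\[
\WTP(X)=\max\Big\{|A|\cdot\min_{i\in A}b_i \;:\; A\subseteq X\text{ is compatible}\Big\},
\]
with $\WTP(\emptyset)=0$. When all of $X$ is compatible, this is the score of~\cite{BGR}. Order the sets of bidders by decreasing size, breaking ties by a fixed order on sets of names.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
With probability $1/5$, run the bundle auction on $N$ and stop\;
Assign each bidder to group $X$ or group $Y$ by a fair coin\;
Call a compatible $A\subseteq X$ \emph{eligible} if $b_i\ge\WTP(Y)/|A|$ for all $i\in A$\;
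Call a compatible $A\subseteq Y$ \emph{eligible} if $b_i>\WTP(X)/|A|$ for all $i\in A$\;
If there is an eligible set, give the members of the first one their bundles, and split the other group's willingness to pay equally among them\;
\caption{Two random groups}\label{m:sm}
\end{algorithm}
\medskip

\begin{theorem}\label{t:sm1}
For every outcome of its coin flips, Mechanism~\ref{m:sm} is truthful, individually rational, and revenue monotone.
\end{theorem}

\begin{proof}
The bundle auction has these properties, so fix $X$ and $Y$. Group $Y$ contains an eligible set exactly when $\WTP(Y)>\WTP(X)$. Group $X$ contains one exactly when it is nonempty and $\WTP(X)\ge\WTP(Y)$. Thus at most one group does, and the revenue always equals $\min\{\WTP(X),\WTP(Y)\}$. Adding a bidder, raising an amount, or shrinking a bundle cannot lower either score, so the revenue is monotone. Individual rationality follows from eligibility.

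For truthfulness, fix a bidder $i$ and let $T$ be the score of the other group, which $i$ does not affect. Suppose a report gives $i$ positive utility as a member of the set $A'$. Then the reported bundle contains $S_i$ and $b_i>T/|A'|$. So $A'$ is also eligible when $i$ is truthful, and the set $A$ served in that case is no later than $A'$. If $i\notin A$, then $A$ would have been eligible under the misreport too, and would have preceded $A'$. Hence $i\in A$, and it pays $T/|A|\le T/|A'|$.
\end{proof}

\begin{theorem}\label{t:sm2}
Mechanism~\ref{m:sm} is a $5H_m$-approximation.
\end{theorem}

\begin{proof}
We first compare willingness to pay with welfare, as in~\cite{BGR}.

\begin{lemma}\label{l:harm}
$\WTP(N)\ge\OPT/H_m$.
\end{lemma}
\begin{proof}
An optimal allocation serves at most $m$ bidders. Its $j$ highest winners are compatible, so the $j$th highest value is at most $\WTP(N)/j$. Summing over $j$ proves the claim.
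\end{proof}

Let $\WTP(N)=kb$ be attained by $k$ compatible bidders whose lowest value is $b$. If $k=1$, the bundle auction has welfare at least $\WTP(N)$. If $k\ge2$, let $e_k$ be the expected size of the smaller part when these bidders are split between $X$ and $Y$. Then $e_2=1/2$. For $k\ge2$ the parts are unequal with probability at least $1/2$, so $e_{k+1}\ge e_k+1/4$, and hence $e_k\ge k/4$. The two-group auction therefore has expected revenue, and so expected welfare, at least $kb/4$. In both cases the mechanism obtains $\WTP(N)/5$, and Lemma~\ref{l:harm} completes the proof.
\end{proof}

\subsection{Lower Bounds}

The loss in Lemma~\ref{l:harm} reflects a gap between what bidders value and what they can be charged. Revenue monotonicity turns this gap into a loss of welfare.

\begin{theorem}\label{t:lb}
If an $\alpha$-approximation is truthful in expectation, individually rational, and revenue monotone, then $\alpha=\Omega(\log m/(\log\log m)^2)$. This holds even if all bidders are single-minded and want at most two items.
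\end{theorem}

\begin{proof}
Let $n=\lfloor m/2\rfloor$. Let $h$ be the least positive integer for which $R:=2^h\ge8\alpha h$, so that $h=O(\log 2\alpha)$. Let $G=\lfloor\log_2(n/4)/h\rfloor$. We will show that
\begin{equation}\label{e:G}
G\le128\alpha h.
\end{equation}
This gives $\log_2(n/4)\le129\alpha h^2$, which implies the theorem. We may assume $G\ge1$.

Draw $n$ values independently, with $\Pr[b_i=2^j]=2^{-j}$ for $j=1,\ldots,Gh$, and $b_i=0$ otherwise. For $g=1,\ldots,G$, let $a_g=R^{g-1}$, and say that $i$ is in \emph{band} $g$ if $a_g<b_i\le Ra_g$. We form two instances from the same values.

\smallskip\noindent\textbf{Instance 1:} Each bidder $i$ wants its own private item, at value $b_i$.

\smallskip\noindent\textbf{Instance 2:} The bidders of each band are divided, in order of name, into as many teams of size $R$ as possible. All other bidders are removed. Each team has one further item, its \emph{token}. Bidder $i$ wants its private item together with its team's token, at value $b_i$.

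\smallskip
At most $2n\le m$ items are used. Instance 1 arises from Instance 2 by adding bidders and raising valuations, so their expected revenues satisfy $\Rev_1\ge\Rev_2$ for every draw of the values.

We use the standard consequences of truthfulness. Fix a bidder's bundle and the other bids. Let $x_j$ and $p_j$ be its probability of getting the bundle and its expected payment at values $u_1<u_2<\cdots$. Then
\begin{equation}\label{e:myerson}
u_{j-1}(x_j-x_{j-1})\le p_j-p_{j-1}\le u_j(x_j-x_{j-1}).
\end{equation}
In particular $x_j$ is nondecreasing. Individual rationality gives $0\le p_1\le u_1x_1$.

\begin{lemma}\label{l:rev1}
$\E[\Rev_1]\le2n$.
\end{lemma}
\begin{proof}
Fix the values of all bidders but $i$, and put $u_j=2^j$ and $x_0=0$. A bidder of value $0$ pays nothing. By~\eqref{e:myerson}, the expected payment of $i$ is at most $\sum_j2^j(x_j-x_{j-1})\Pr[b_i\ge2^j]$. Since $\Pr[b_i\ge2^j]\le2^{1-j}$, this is at most $2$.
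\end{proof}

\begin{lemma}\label{l:rev2}
$\E[\Rev_2]\ge Gn/(64\alpha h)$.
\end{lemma}
\begin{proof}
Condition on which band, if any, contains each bidder. This fixes the teams, and the values remain independent. A member of a team in band $g$ has value $a2^j$ with probability $2^{-j}/(1-1/R)$ for $j=1,\ldots,h$, where $a=a_g$. Its mean value is at most $2ah$. Let $Z$ be the sum of $a$ over all teams.

One member of each team can be served. A team contains a member of value $aR$ with probability at least $1-(1-1/R)^R\ge1/2$. Hence $\E[\OPT]\ge RZ/2$.

Now fix a team member $i$ and the values of the others, and put $u_j=a2^j$. Write $x(b_i)$ and $p(b_i)$ for its winning probability and expected payment. By~\eqref{e:myerson},
\[
\E[p(b_i)]\ge\sum_{j=2}^h a2^{j-1}(x_j-x_{j-1})\Pr[b_i\ge a2^j]\ge\frac a2(x_h-x_1).
\]
Therefore
\[
\E[b_i\,x(b_i)]\le2ah\,x_h\le2ah\,\E[x(b_i)]+4h\,\E[p(b_i)].
\]
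The winning probabilities within a team sum to at most $1$, because its members share a token. Averaging over the other values and summing over bidders, the expected welfare is at most $2hZ+4h\,\E[\Rev_2]$. It is also at least $RZ/(2\alpha)$. Since $2h\le R/(4\alpha)$, we get $\E[\Rev_2]\ge RZ/(16\alpha h)$.

Finally, remove the conditioning. If band $g$ has $n_g$ bidders, then $RZ\ge\sum_ga_g(n_g-R)$. We have $a_g\E[n_g]=n(1-1/R)\ge n/2$ and $a_gR\le2^{Gh}\le n/4$. Thus $\E[RZ]\ge Gn/4$.
\end{proof}

The two lemmas and $\Rev_1\ge\Rev_2$ give~\eqref{e:G}.
\end{proof}

\section{General Valuations}\label{sec:gen}

We now allow arbitrary monotone valuations. A group's payments will include VCG prices, whose total is hard to predict and is not monotone, even after random sampling (Appendix~\ref{app}). We first show how to collect a known amount from one group up to a constant factor. We then combine many groups so that the errors cancel.

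\subsection{Charging One Group}\label{sec:one}

Let $L=\lceil\log_2(16m)\rceil$ and $\epsilon=1/(8L)$. For a group $X$ define
\[
c(X)=\max\{V(X),\,\epsilon W(X)/2\},\qquad c_i=c(X-i),\qquad c^*(X)=\min_{i\in X}c_i,
\]
with $c^*(\emptyset)=0$. The score $c^*$ plays the role of willingness to pay. It is monotone: raising a valuation cannot lower any $c_i$, and adding a bidder contributes the new term $c(X)\ge c^*(X)$ without lowering the others.

We use two auctions on $X$. Each comes with \emph{normalizers} $d_i$ that do not depend on the bid of $i$. They estimate the auction's expected revenue.

\subparagraph*{Auction A} The highest bidder $i$ buys $M$ at price $c_i$ if $v_i(M)\ge c_i$. The normalizers are $d_i=c_i$.

\medskip
The second auction is built from VCG with an entry fee $\phi>0$. For a set $Y$ of bidders, let $W_\phi(Y)$ be the maximum, over allocations to $Y$, of the total value minus $\phi$ times the number of nonempty bundles. The mechanism $\mathrm{VCG}_\phi(Y)$ chooses a maximizer by a fixed tie-breaking rule. A winner of bundle $S_i$ pays $\phi$ plus the \emph{pivot payment}
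\[
W_\phi(Y-i)-W_\phi(Y)+v_i(S_i)-\phi\;\in\;[0,\,v_i(S_i)-\phi].
\]
Losers pay nothing. This is the VCG mechanism for valuations net of the fee, so it is truthful and individually rational.

A \emph{sample} of $X$ is obtained by drawing $\eta$ uniformly from $[0,1]$ and then including each member independently with probability $\eta$. Let $P_\phi(X)$ be the expected total of the pivot payments of $\mathrm{VCG}_\phi(Y)$ on a sample $Y$ of $X$. The point of sampling in this way is that no single bidder has much influence on $P_\phi$.

\begin{lemma}\label{l:stable}
We have $0\le P_\phi(X)\le W(X)$, and $|P_\phi(X)-P_\phi(X-i)|\le2V(X)$ for each $i\in X$.
\end{lemma}
\begin{proof}
The first claim follows from the range of the pivot payments. On a set $Y$ they total
\[
W_\phi(Y)-\sum_{j\in Y}\big(W_\phi(Y)-W_\phi(Y-j)\big).
\]
Let $F(\eta)$ be the expectation of $W_\phi(Y)$ given $\eta$. Differentiating with respect to each bidder's inclusion probability, as for any multilinear extension~\cite{Owen}, shows that the displayed sum over $j$ has conditional expectation $\eta F'(\eta)$. Integration by parts gives
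\[
P_\phi(X)=\int_0^1\big(F(\eta)-\eta F'(\eta)\big)\,d\eta=2\,\E[W_\phi(Y)]-W_\phi(X).
\]
Now $Y-i$ is a sample of $X-i$, and removing $i$ from any set lowers $W_\phi$ by an amount in $[0,V(X)]$. The second claim follows.
\end{proof}

\subparagraph*{Auction B} Call $i$ \emph{active} if $W(X-i)>0$ and $V(X-i)\le\epsilon W(X-i)$. For an active bidder let $w_i=\lfloor\log_2W(X-i)\rfloor$, and define its set of fees and its normalizer by
\[
\Phi_i=\{2^j:w_i-L+2\le j\le w_i\},\qquad d_i=\frac1L\Big(W(X-i)+\sum_{\phi\in\Phi_i}P_\phi(X-i)\Big).
\]
Draw a sample $Y$ of $X$ and an independent uniform residue $r$ modulo $L$. Bidder $i$ receives and pays nothing unless it is active, it belongs to $Y$, and $\Phi_i$ contains a fee $\phi=2^j$ with $j\equiv r\pmod L$. In that case it gets the better, according to its bid, of two outcomes:
\begin{itemize}
\item its bundle and payment in $\mathrm{VCG}_\phi(Y)$, which is chosen in case of a tie;
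\item the bundle $M$ at price $2\epsilon W(X-i)$.
\end{itemize}

The \emph{candidates} are the highest bidder in Auction A and the active bidders in Auction B. Only candidates can pay. If a candidate's expected payment in an auction is $p_i$, its \emph{share} in that auction is $p_i/d_i$, taken to be $0$ when $p_i=0$.

\begin{lemma}\label{l:group}
Both auctions are feasible, universally truthful, and individually rational. Moreover:
\begin{enumerate}
\item[(a)] In either auction, each candidate has $c_i\le d_i$ and $c^*(X)\le c_i\le3c^*(X)$.
\item[(b)] The sum of all shares in the two auctions is at most $7$. If $c^*(X)>0$, it is at least $1/24$.
\end{enumerate}
\end{lemma}

\begin{proof}
Auction A is a second-price auction with reserves that depend only on other bids. In Auction B, once the coins are fixed, each bidder gets its favorite outcome from a menu that depends only on other bids and includes the empty bundle at price $0$. So both are truthful and individually rational. We verify the feasibility of Auction B in the course of proving~(b).

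For (a), the inequality $c^*(X)\le c_i$ holds by definition. Let $j\ne i$. If $i$ is the highest bidder, then $V(X-i)\le V(X-j)$ and
\[
W(X-i)\le W(X-j)+v_j(M)\le W(X-j)+v_i(M)\le2W(X-j),
\]
so $c_i\le2c_j$. If $i$ is active, then $c_i\le\epsilon W(X-i)\le d_i$. Also $W(X-j)\ge W(X-i)-v_j(M)\ge(1-\epsilon)W(X-i)$, so $c_j\ge(1-\epsilon)c_i/2\ge c_i/3$.

For (b), Auction A contributes at most $1$. If at most one bidder is active, Auction B is trivially feasible. An active bidder never pays more than $2\epsilon W(X-i)\le d_i/4$, since it could have $M$ at that price. So the upper bound holds in this case.

Suppose at least two bidders are active, and write $W=W(X)$. Every bidder differs from one of these two, so $V(X)\le\epsilon W$. Hence $W(X-i)\ge(1-\epsilon)W\ge3W/4$ for all $i$. It follows that no bidder takes the offer of $M$, whose price exceeds $\epsilon W$. Let $w=\lfloor\log_2W\rfloor$, so that $w_i\in\{w-1,w\}$ for active $i$. Define
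\[
\Phi=\{2^j:w-L+1\le j\le w\},
\]
and let $\Phi^\circ$ be $\Phi$ without its smallest and largest elements. Then $\Phi^\circ\subseteq\Phi_i\subseteq\Phi$ and $|\Phi\setminus\Phi_i|=1$. Each residue corresponds to exactly one fee in $\Phi$. All bidders who are served thus take part in the same run of $\mathrm{VCG}_\phi(Y)$, which proves feasibility.

Let $D=W+\sum_{\phi\in\Phi}P_\phi(X)$. By Lemma~\ref{l:stable}, replacing $X$ by $X-i$ changes $\sum_{\phi\in\Phi_i}P_\phi$ by at most $2L\epsilon W=W/4$. Therefore $Ld_i\le D+W/4$, and
\[
D\le2W+\sum_{\phi\in\Phi_i}P_\phi(X)\le\frac94W+\sum_{\phi\in\Phi_i}P_\phi(X-i)\le3Ld_i.
\]
We conclude that every active bidder has
\begin{equation}\label{e:d}
D/3\le Ld_i\le2D.
\end{equation}

It remains to account for the fees. Let $k_\phi$ be the number of winners in $\mathrm{VCG}_\phi(Y)$. Evaluating that allocation at the fees $2\phi$ and $\phi/2$ gives
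\begin{equation}\label{e:fee}
W_\phi(Y)-W_{2\phi}(Y)\le\phi k_\phi\le2\big(W_{\phi/2}(Y)-W_\phi(Y)\big).
\end{equation}
The right side telescopes, so $\sum_{\phi\in\Phi}\phi k_\phi\le2W$. Hence $L\sum_ip_i\le2W+\sum_{\phi\in\Phi}P_\phi(X)\le2D$. By~\eqref{e:d}, the shares in Auction B sum to at most $6$. This proves the upper bound.

For the lower bound, let $c^*(X)>0$, so that $W=W(X)>0$. If $V(X)>\epsilon W/2$, then the highest bidder has $v_i(M)\ge c_i>0$. It buys in Auction A, with share $1$.

Otherwise $X$ has at least two members, and all of them are active, because $V(X-i)\le\epsilon W/2\le\epsilon W(X-i)$. Each fee in $\Phi^\circ$ is then used by all bidders with probability $1/L$. The smallest such fee is $\phi_0=2^{w-L+2}\le W/(4m)$. Also $W_{2^w}(Y)=0$, since $2^w>V(X)$. The left side of~\eqref{e:fee} gives
\[
\sum_{\phi\in\Phi^\circ}\phi k_\phi\ge W_{\phi_0}(Y)\ge W(Y)-m\phi_0\ge W(Y)-W/4.
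\]
Each bidder is sampled with probability $1/2$, so $\E[W(Y)]\ge W/2$. Consequently
\[
L\sum_ip_i\ge\frac W4+\sum_{\phi\in\Phi^\circ}P_\phi(X)\ge\frac D{12},
\]
where the last step uses $D\le3W+\sum_{\phi\in\Phi^\circ}P_\phi(X)$. By~\eqref{e:d}, the shares sum to at least $1/24$.
\end{proof}

\subsection{Truthful Mechanism}

Set
\[
q=\frac{335}{336},\qquad\beta=\sqrt q,\qquad K=\Big\lceil\frac{\ln m}{\ln(1/\beta)}\Big\rceil=O(\log m),
\]
and for $t=1,\ldots,K+1$ let
\[
g_t=(1-\beta)\beta^{t-1},\qquad a_t=\frac{q^{t-1}}{g_t}=\frac{g_t}{(1-\beta)^2}.
\]
Note that $\sum_tg_t\le1$ and $\beta^K\le1/m$. Each bidder independently joins group $X_t$ with probability $\rho_t=g_t/4+1/(4K)$, for $t\le K$. With the remaining probability $\rho_{K+1}\ge1/2$, it joins $X_{K+1}$.

The bill has one term for each \emph{scale} $\tau\in\{2^j:j\in\mathbb Z\}$, and sums over $\tau$ range over this set. For $t\le K$, define the group's \emph{readiness} $\psi_t$ and its \emph{installment} $y_t$ by
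\[
\psi_t(\tau)=\begin{cases}0&\text{if }c^*(X_t)<a_t\tau,\\ 1/2&\text{if }a_t\tau\le c^*(X_t)<3a_t\tau,\\ 1&\text{if }3a_t\tau\le c^*(X_t),\end{cases}
\qquad
y_t(\tau)=\frac1{14}\sum\frac{p_i}{d_i}\,\one[c_i\ge3a_t\tau].
\]
The sum defining $y_t$ runs over Auctions A and B on $X_t$ and over their candidates. For the last group, let $s$ be the price in the bundle auction on $X_{K+1}$, or $0$ if the group is empty, and put
\[
\psi_{K+1}(\tau)=y_{K+1}(\tau)=\one[s\ge a_{K+1}\tau].
\]
The quantities $\psi_t$ and $y_t$ depend only on the bids in $X_t$. The \emph{bill} is
\[
T=\sum_\tau\tau\prod_{t=1}^{K+1}\psi_t(\tau).
\]
This sum converges, because its terms vanish for large $\tau$. The part of scale $\tau$ that is left for group $t$ is measured by
\[
\mu_t(\tau)=\prod_{u<t}\big(\psi_u(\tau)-y_u(\tau)\big)\prod_{u>t}\psi_u(\tau),
\]
which does not depend on any bid in $X_t$. For a candidate $i$ in Auction A or B on $X_t$, with $t\le K$, define the weight
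\[
\omega_i=\frac1{14d_i}\sum_\tau\tau\,\mu_t(\tau)\,\one[c_i\ge3a_t\tau],
\]
using the normalizer of that auction. For $i\in X_{K+1}$, let $s_i=V(X_{K+1}-i)$ and
\[
\omega_i=\frac1{s_i}\sum_\tau\tau\,\mu_{K+1}(\tau)\,\one[s_i\ge a_{K+1}\tau].
\]
A weight with a zero denominator is $0$. To \emph{keep} a bidder is to carry out its allocation and payment. A bidder that is not kept receives and pays nothing, and its items go unsold.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Draw the groups $X_1,\ldots,X_{K+1}$. Then perform at most one of the following steps, with the stated probabilities\;
With probability $1/2$, run the bundle auction on $N$\;
For each $t\le K$ and each of Auctions A and B: with probability $g_t/8$, run that auction on $X_t$, and keep each candidate $i$ with probability $8\omega_i/g_t$\;
With probability $1/4$, run the bundle auction on $X_{K+1}$, and keep its winner $i$ with probability $4\omega_i$\;
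\caption{Payment in installments}\label{m:gen}
\end{algorithm}
\medskip

\begin{theorem}\label{t:gen1}
Mechanism~\ref{m:gen} is well defined, universally truthful, individually rational, and revenue monotone. Its expected revenue is half the revenue of the bundle auction on $N$, plus $\E[T]$.
\end{theorem}

\begin{proof}
We start by showing that each group reduces the outstanding amount by a constant factor and never overpays.

\begin{lemma}\label{l:contract}
For all $t\le K$ and all $\tau$, we have $0\le\psi_t(\tau)-y_t(\tau)\le q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:group}(b), $0\le y_t\le1/2$, which settles the case $\psi_t=1/2$. If $\psi_t=0$, then by Lemma~\ref{l:group}(a) all candidates have $c_i<3a_t\tau$, so $y_t=0$. If $\psi_t=1$, then all candidates have $c_i\ge3a_t\tau$, so $y_t\ge1/(14\cdot24)=1-q$.
\end{proof}

It follows that $0\le\mu_t(\tau)\le q^{t-1}$. The scales up to any number $z$ sum to at most $2z$. For $t\le K$, using $c_i\le d_i$, we get
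\[
\omega_i\le\frac{q^{t-1}}{14d_i}\cdot\frac{2c_i}{3a_t}\le\frac{g_t}{21}.
\]
In the last group, $\omega_i\le2q^K/a_{K+1}=2g_{K+1}\le1/4$. So all the probabilities of keeping a bidder are at most $1$. The probabilities of the steps also sum to at most $1$, and the mechanism is well defined.

Apart from the bundle auction on $N$, a bidder can be served only in an auction on its own group. That auction is universally truthful, and the bidder's weight in it does not depend on its own bid. Implement the decision to keep it by comparing the stated probability with an independent uniform coin. For fixed coins, the bidder then either faces a truthful auction or receives nothing whatever it reports. This proves universal truthfulness. Feasibility and individual rationality are inherited from the auctions.

Now fix the groups. For $t\le K$, the auctions on $X_t$ contribute
\[
\sum\omega_ip_i=\sum_\tau\tau\,\mu_t(\tau)\,y_t(\tau)
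\]
to the expected revenue. The same formula holds for $t=K+1$, since the winner $i$ of that auction has $s_i=s$. For each $\tau$, the sum over groups telescopes:
\[
\sum_{t=1}^{K+1}y_t\prod_{u<t}(\psi_u-y_u)\prod_{u>t}\psi_u=\prod_{t=1}^{K+1}\psi_t-\prod_{t=1}^{K+1}(\psi_t-y_t).
\]
The last product is $0$, because $y_{K+1}=\psi_{K+1}$. Together the groups therefore pay exactly $T$ in expectation, which proves the formula for the revenue.

Finally, $c^*$ and $s$ are monotone, so each $\psi_t(\tau)$ is monotone, and so is $T$. A bidder's group is drawn independently of the bids and of the other bidders' groups. Hence $\E[T]$ is monotone.
\end{proof}

\begin{theorem}\label{t:gen2}
Let $i^*$ be the highest bidder in $N$. For some $\alpha=O(\log m\log\log m)$, Mechanism~\ref{m:gen} has expected revenue at least $W(N-i^*)/\alpha$ and expected welfare at least $\OPT/\alpha$.
\end{theorem}

\begin{proof}
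Write $W'=W(N-i^*)$ and $V'=V(N-i^*)$, and let $\kappa=32K\ln(4K+4)=O(\log m\log\log m)$. If $V'\ge W'/\kappa$, the bundle auction on $N$ already contributes revenue $W'/(2\kappa)$. So assume that $V'<W'/\kappa$.

Fix an optimal allocation to $N-i^*$. Let $b_i\le V'$ be the value of bidder $i$ in it, with $b_{i^*}=0$. At most $m$ of these values are positive. Let $Z_t=\sum_{i\in X_t}b_i$, whose mean is $\rho_tW'\ge W'/(4K)$. By the Chernoff bound for independent variables in $[0,V']$,
\[
\Pr[Z_t<\rho_tW'/2]\le\exp\Big(-\frac{\rho_tW'}{8V'}\Big)\le\frac1{4K+4}.
\]
Thus, with probability at least $3/4$, all $K+1$ groups have $Z_t\ge\rho_tW'/2$. Since $V'\le W'/(32K)\le\rho_tW'/8$, they then have $Z_t-V'\ge\rho_tW'/4$.

On this event, for $t\le K$ and any $i\in X_t$, we have $W(X_t-i)\ge Z_t-V'\ge g_tW'/16$. Hence $c^*(X_t)\ge\epsilon g_tW'/32$. In the last group, the values $b_i$ other than the largest sum to at least $W'/8$, so $s\ge W'/(8m)$. Put
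\[
\tau_0=\frac{\epsilon(1-\beta)^2W'}{96}.
\]
Then $3a_t\tau_0=\epsilon g_tW'/32$ for $t\le K$, and $a_{K+1}\tau_0\le\beta^KW'/96\le W'/(8m)$. Every group therefore has readiness $1$ at every scale $\tau\le\tau_0$, and $T\ge\tau_0/2$. By Theorem~\ref{t:gen1}, the expected revenue is at least $3\tau_0/8=\Omega(W'/\log m)$.

Welfare is at least revenue, by individual rationality. The expected welfare is also at least $V(N)/2$, from the bundle auction on $N$. Since $\OPT\le V(N)+W'$, the welfare guarantee follows.
\end{proof}

Together with Theorem~\ref{t:lb}, these results show that the price of revenue monotonicity for randomized combinatorial auctions is $(\log m)^{1+o(1)}$, both for single-minded bidders and for general valuations.

\appendix
\section{Random Groups Alone Don't Suffice}\label{app}

One might hope that running VCG on a random half of the bidders smooths its revenue enough to make it monotone. It does not. Suppose one bidder has value $1$ for $M$, and $k\le m$ others each want a different single item at value $2$. The revenue is $1$ if the random half contains the first bidder and exactly one of the others, and it is $0$ otherwise. The expected revenue is thus $k2^{-k-1}$, which falls from $1/4$ to $3/16$ as $k$ goes from $2$ to $3$. In Mechanism~\ref{m:gen}, sampling only makes a group's revenue predictable. Monotonicity comes from the later groups, which make up the difference.

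\end{document}
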